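\documentclass{article}

\usepackage[DIV=13]{typearea}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IAM}{\ensuremath{\lambda}\mbox{-}\textup{IAM}}
\newcommand{\ih}{\textit{i.h.}}
\newcommand{\la}[1]{\lambda #1.}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\hole}{\plug{\cdot}}
\newcommand{\esub}[2]{[#1{\shortleftarrow}#2]}
\newcommand{\isub}[2]{\{#1{\shortleftarrow}#2\}}
\newcommand{\fv}[1]{\mathsf{fv}(#1)}
\newcommand{\db}{\mathsf{dB}}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\gc}{\mathsf{gc}}
\newcommand{\tohl}{\multimap}
\newcommand{\toh}{\rightarrow_{h}}
\newcommand{\tob}{\rightarrow_{\beta}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\upp}{{\uparrow}}
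\newcommand{\bul}{{\bullet}}
\newcommand{\cons}{{\cdot}}
\newcommand{\wire}{\rightsquigarrow}
\newcommand{\fun}[1]{\mathsf{fun}(#1)}
\newcommand{\body}[1]{\mathsf{body}(#1)}
\newcommand{\argu}[2]{\mathsf{arg}_{#1}(#2)}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\real}[2]{\lVert #1\rVert_{#2}}
\newcommand{\obs}[2]{\mathsf{obs}_{#1}(#2)}
\newcommand{\sat}{\Diamond}

\begin{document}

\title{The Wiring of Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Interaction Abstract Machine evaluates a $\lambda$-term by moving a token
over it. Accattoli, Dal Lago, and Vanoni proved it sound and adequate for
linear head evaluation using three bisimulations and a delicate invariant of
reachable states. We give a short proof of the same theorem, for open terms
with explicit substitutions and at every depth. It needs no bisimulation, no
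auxiliary machine, and no invariant about the contents of the token. Its only
tool is a realizability relation with three clauses, which shows that the
machine on a fixed code already contains every $\beta$-reduct of that code.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Most abstract machines are correct for a visible reason: their states decode to
terms, and their transitions decode to rewriting steps. The machines derived
from Girard's Geometry of Interaction~\cite{Gir89} (GoI for short) are
different. A token travels back and forth over a piece of code that never
changes, and nothing in the token looks like the current reduct. That such a
process computes anything related to $\beta$-reduction needs an explanation.

\paragraph{The Machine and Its Theorem.}
The Interaction Abstract Machine is due to Mackie~\cite{Mac95} and to Danos and
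Regnier~\cite{DR99}. Danos, Herbelin, and Regnier~\cite{DHR96} related it to
linear head evaluation by way of game semantics. Accattoli, Dal Lago, and
Vanoni~\cite{ADV20} moved it from proof nets to terms, obtaining the \IAM, and
gave a direct proof of its \emph{implementation theorem}. The machine assigns an
outcome $\sem tk$ to every term $t$ and depth $k$. The theorem says that
outcomes do not change along evaluation (\emph{soundness}) and that they detect
termination (\emph{adequacy}).

Their proof compares, for each step $t\tohl u$, the machine on $t$ with the
machine on $u$. Tokens contain nested positions of the code, and all of these
have to be transported along the step. This takes one bisimulation for each
rewriting rule. A separate argument, the \emph{exhaustible state invariant},
shows that the machine does not get stuck while backtracking.

\paragraph{A Proof by Realizability.}
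We keep the code fixed, so that tokens never have to be transported. Call
\emph{wire} a run that starts and ends in the downward direction with an empty
tape. If wires are treated as if they had length zero, then the same code can
be parsed as many different $\lambda$-terms. We say that it \emph{realizes}
them. The proof consists of three facts.
\begin{enumerate}
\item \emph{Initialization}: a code realizes itself, with its explicit
  substitutions carried out.
\item \emph{Reduction}: a code that realizes $M$ realizes every $\beta$-reduct
  of $M$.
\item \emph{Read-back}: if a code realizes $M$, then its outcomes are those
  predicted by the head evaluation of $M$.
\end{enumerate}
Soundness holds because a term and its reduct realize a common term. Adequacy
follows from the third fact. The proof is self-contained: no result
of~\cite{ADV20} is assumed, and neither is confluence or standardization.

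\paragraph{Related Work on Implementation Theorems.}
Later work offers other routes to correctness. For weak evaluation of closed
terms, Accattoli, Dal Lago, and Vanoni~\cite{ADV21a} connect the \IAM{} to
Krivine's machine through the Jumping Abstract Machine, and they also connect it
to intersection type derivations, a method refined in~\cite{ADV21b}. Catozi,
Dal Lago, and Vanoni~\cite{CDV26} extend this analysis to a family of machines,
taking the correctness of the \IAM{} from the earlier papers. Closest to our aim
is the work of Dal Lago and Vanoni~\cite{DV23}, who relate a variant of the
machine directly to Krivine's. Sect.~\ref{s:comparison} compares these proofs
with ours.

\paragraph{Related Work on Paths and Realizability.}
The intuitions that we use are old. That the edges of a reduct are paths in the
initial term is the basis of the theory of paths of Asperti, Danos, Laneve, and
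Regnier~\cite{AL95,ADLR94}. That the token returns from an argument by
reversing the path that led there belongs to the same theory, and Danos and
Regnier exploit it in~\cite{DR99}. Reading terms off a graph by following token
paths is how Lamping~\cite{Lam90} and Gonthier, Abadi, and
L\'evy~\cite{GAL92} justify optimal reduction. Saturated sets and valuations
come from the reducibility method~\cite{Tai67,Kri93}; here untyped terms take
the place of types, and places in the code take the place of programs. The
elementary properties of the machine in Lemma~\ref{l:basic} are
in~\cite{ADV20}, and the facts about explicit substitutions in
Sect.~\ref{s:unfolding} are standard~\cite{AD12}; we reprove both. Our
contribution is Definition~\ref{d:real} and the proof built on it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Gentle Introduction to Wires}

We first show the idea on $(\la xxx)I$ with $I=\la yy$, the term used
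in~\cite{ADV20} to illustrate backtracking. The proof does not depend on this
section. States have the form $a\dn T$ or $a\upp T$, where the tape $T$ is a
stack and the \emph{site} $a$ is a copy of a node of the code. Let $r$ be the
root, $f$ the site of $\la xxx$, $b$ that of $xx$, and $c$ that of the first
$x$. An argument has one copy for each index $l$. Let $d_l$ be the copies of the
second $x$, and $e_l$ those of $I$.

\paragraph{The First Redex.}
For a certain index $l_1$, and an index $l'$ depending on $l$, the machine has
the runs
\[
r\dn\epsilon\to f\dn\bul\to b\dn\epsilon,\qquad
c\dn\epsilon\to f\upp l_1\to e_{l_1}\dn\epsilon,\qquad
d_l\dn\epsilon\to f\upp l'\to e_{l'}\dn\epsilon.
\]
They are wires. If we contract them, the root becomes an application whose
function and arguments are copies of $I$. Thus the code can be read as $II$,
although nothing has been substituted.

\paragraph{The Second Redex.}
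In this reading, the two halves of the redex $II$ are joined by the wire from
$c$ to $e_{l_1}$. When the token reaches the variable $y$ of $e_{l_1}$, it moves
to a state $e_{l_1}\upp l_2$ and has to find the argument. Now, the machine can
follow any wire backwards, whatever the tape contains. Hence
$e_{l_1}\upp l_2\to^* c\upp l_2\to d_{l_2}\dn\epsilon$, and $y$ is wired to the
argument. The reversed wire is precisely the backtracking phase of the run. We
know that it succeeds without looking inside $l_1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Calculus and the Machine}\label{s:machine}

This section recalls the setting of~\cite{ADV20}, in a compact notation, and
states the theorem.

\paragraph{Terms and Contexts.}
The linear substitution calculus (LSC) adds to the $\lambda$-calculus the
\emph{explicit substitution} (ES) $t\esub xu$, which binds $x$ in $t$.
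\[
\begin{array}{r@{\qquad}rcl}
\textsc{LSC terms} & t,u,v,w & ::= & x\mid\la xt\mid tu\mid t\esub xu\\
\textsc{Head contexts} & H & ::= & \hole\mid\la xH\mid Ht\mid H\esub xt\\
\textsc{Substitution contexts} & S & ::= & \hole\mid S\esub xt
\end{array}
\]
We reserve $M,N,P,Q$ for $\lambda$-terms, that is, terms without ES, and write
$M\isub xN$ for meta-level substitution. Bound variables are renamed whenever
needed to avoid capture. General one-hole contexts are written $C,D$. The
\emph{level} of a context is the number of arguments and ES contents that
enclose its hole, so head contexts are those of level $0$.

\paragraph{Evaluation.}
\emph{Linear head evaluation} $\tohl$ is the closure under head contexts of the
rules
\[
\begin{array}{rcl}
S\plug{\la xw}u &\mapsto_\db& S\plug{w\esub xu}\\
H\plug x\esub xu &\mapsto_\ls& H\plug u\esub xu
   \quad\text{if $H$ does not bind $x$}\\
w\esub xu &\mapsto_\gc& w\quad\text{if }x\notin\fv w.
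\end{array}
\]
On $\lambda$-terms, $\tob$ is $\beta$-reduction in an arbitrary context, and
\emph{head evaluation} is the deterministic relation
$\la{\vec x}(\la yP)Q\vec N\toh\la{\vec x}P\isub yQ\vec N$. Its normal forms
$\la{\vec x}y\vec N$ are the \emph{head normal forms}. The \emph{unfolding}
$t^\circ$ of an LSC term is the $\lambda$-term given by
\[
x^\circ=x,\qquad (\la xt)^\circ=\la xt^\circ,\qquad
(tu)^\circ=t^\circ u^\circ,\qquad (t\esub xu)^\circ=t^\circ\isub x{u^\circ}.
\]

\paragraph{Logged Positions and Sites.}
A \emph{logged position} $l$ is, inductively, a triple $(u,C,L)$ whose
\emph{log} $L$ is a list of logged positions of length equal to the level of
$C$. Fix an LSC term $t$, the \emph{code}, with bound variables distinct from
one another and from the free ones. A \emph{site} is a logged position
$a=(u,C,L)$ such that $C\plug u=t$. The \emph{root} is the site
$r=(t,\hole,\epsilon)$. We call $a$ an application, an abstraction, an ES, or an
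$x$-site according to the shape of its sub-term $u$. The children of a site are
as follows, where $l$ is any logged position.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
a=(vw,C,L): & \fun a=(v,C\plug{\hole w},L) &
   \argu la=(w,C\plug{v\hole},l\cons L)\\
a=(\la xv,C,L): & \body a=(v,C\plug{\la x\hole},L)\\
a=(v\esub xw,C,L): & \body a=(v,C\plug{\hole\esub xw},L) &
   \argu la=(w,C\plug{v\esub x\hole},l\cons L)
\end{array}
\]
More generally, a site $a=(u,C,L)$ and a logged position $l=(v,D,L')$ with
$D\plug v=u$ determine a site
\[
a\star l:=(v,\,C\plug D,\,L'\cons L).
\]
Sites of this form are said to be \emph{below} $a$. The children of $a$ are
below $a$, and being below is transitive.

\paragraph{States and Transitions.}
A \emph{tape} $T$ is a list whose entries are logged positions or the symbol
$\bul$. A \emph{state} $s$ is either $a\dn T$ or $a\upp T$, for a site $a$, and
$\overline s$ is $s$ with the opposite direction. The \emph{mirror} of a
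transition $s\to s'$ is $\overline{s'}\to\overline s$. The \IAM{} has the six
transitions of Fig.~\ref{f:iam} and their six mirrors. These are the twelve
transitions of~\cite{ADV20}, under the same names, where our $(u,C,L)\dn T$ is
written $(u,C,L,T,\dn)$. That paper also allows states whose log has the wrong
length. They are unreachable, since every transition leads from a site to a
site.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}rcl@{\qquad}ll}
\textsf{Site }a & \multicolumn{3}{c}{\textsf{Transition}} &
   \textsf{Name} & \textsf{Mirror}\\
\hline\\[-9pt]
\text{application} & a\dn T&\to&\fun a\dn\bul\cons T & \bul1&\bul3\\[2pt]
\text{application} & \fun a\upp l\cons T&\to&\argu la\dn T &
   \mathsf{arg}&\mathsf{bt1}\\[2pt]
\text{abstraction} & a\dn\bul\cons T&\to&\body a\dn T & \bul2&\bul4\\[2pt]
\text{abstraction, with }l=(x,\la xD,L') & (a\star l)\dn T&\to&a\upp l\cons T &
   \mathsf{var}&\mathsf{bt2}\\[2pt]
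\text{ES} & a\dn T&\to&\body a\dn T & \mathsf{es}&\mathsf{es2}\\[2pt]
\text{ES, with }l=(x,D\esub xw,L') & (a\star l)\dn T&\to&\argu la\dn T &
   \mathsf{var2}&\mathsf{var3}\\[2pt]
\hline
\end{array}
\]
\vspace{-10pt}
\caption{The \IAM, up to mirroring.}
\label{f:iam}
\end{figure}

\begin{lemma}[Basic Properties]\label{l:basic}\hfill
\begin{enumerate}
\item \emph{Determinism}: every state has at most one successor.
\item \emph{Reversibility}: if $s\to^n s'$, then
  $\overline{s'}\to^n\overline s$.
\item \emph{Lifting}: if $s\to^n s'$, then $s\cons T\to^n s'\cons T$, where
  $s\cons T$ is $s$ with $T$ appended to its tape.
\end{enumerate}
\end{lemma}
\begin{proof}
In a $\dn$-state the transition is selected by the sub-term, together with the
top of the tape for an abstraction, and with the binder for a variable. The
binder also fixes where the log is split, and hence $a$ and $l$. In an
$\upp$-state the transition is selected by the constructor just above the hole,
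together with the top of the tape on the left of an application. Reversibility
holds by definition. Lifting holds because every transition leaves an arbitrary
suffix $T$ of the tape untouched.
\end{proof}

\paragraph{The Semantics.}
\emph{The run from} $s$ is the maximal sequence of transitions starting at $s$.
For $k\geq0$, the outcome of $t$ at depth $k$ is defined by the run from
$r\dn\bul^k$:
\[
\sem tk:=
\begin{cases}
\plug{m,n} & \text{if it ends in } r\upp\bul^m\cons l\cons\bul^n,\\
\plug{x,n} & \text{if it ends in } a\dn\bul^n
   \text{, where $a$ is an $x$-site and $x\in\fv t$,}\\
{\Downarrow} & \text{if it ends in } a\dn\epsilon
   \text{, where $a$ is an abstraction,}\\
\bot & \text{otherwise.}
\end{cases}
\]
States of these three shapes have no successor, so a run that reaches one ends
there. Outcomes of the first two kinds are \emph{successful}. Our goal is the
following result of~\cite[Sect.~10]{ADV20}.

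\begin{theorem}[Implementation]\label{t:main}
Let $t$ be an LSC term.
\begin{enumerate}
\item \emph{Soundness}: if $t\tohl u$, then $\sem tk=\sem uk$ for all $k\geq0$.
\item \emph{Adequacy}: $t$ has a $\tohl$-normal form if and only if $\sem tk$
  is successful for some $k>0$.
\item \emph{Weak adequacy}: if $t$ is closed, then $t$ has a weak head normal
  form if and only if $\sem t0={\Downarrow}$.
\end{enumerate}
\end{theorem}

For a closed LSC term $t$, having a weak head normal form can be taken to mean
that $t\tohl^*S\plug{\la xw}$, or that $t^\circ$ head-evaluates to an
abstraction. We prove the third point for both readings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Micro-Steps, Unfolded}\label{s:unfolding}

Our argument is about $\lambda$-terms and ordinary substitution. The following
standard lemma, which does not involve the machine, transfers it to the LSC.

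\begin{lemma}[Unfolding]\label{l:unfold}\hfill
\begin{enumerate}
\item \emph{Steps}: if $t\tohl u$, then $t^\circ\tob^*u^\circ$.
\item \emph{Normal forms}: if $t$ is $\tohl$-normal, then $t^\circ$ is a head
  normal form.
\item \emph{Reflection}: let $t^\circ\toh^*M$. If $M$ is a head normal form,
  then $t$ has a $\tohl$-normal form. If $M$ is an abstraction, then
  $t\tohl^*S\plug{\la xw}$ for some $S$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $H$, there are a head context $H^\circ$ without ES and a
substitution $\sigma_H$ such that
\begin{equation}\label{e:unfold}
H\plug w^\circ=H^\circ\plug{w^\circ\sigma_H}\qquad\text{for all }w.
\end{equation}
Here $\sigma_H$ acts only on the variables bound by the ES above the hole, and
the holes of $H$ and $H^\circ$ lie under the same sequence of abstractions and
applications.
\begin{enumerate}
\item The three rules unfold as follows, with $x\notin\fv w$ in the last line:
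\[
\begin{array}{l}
(S\plug{\la xw}u)^\circ=(\la xw^\circ\sigma_S)u^\circ
  \tob w^\circ\sigma_S\isub x{u^\circ}=S\plug{w\esub xu}^\circ,\\[2pt]
(H\plug x\esub xu)^\circ=H^\circ\plug x\isub x{u^\circ}
  =H^\circ\plug{u^\circ}\isub x{u^\circ}=(H\plug u\esub xu)^\circ,\\[2pt]
(w\esub xu)^\circ=w^\circ.
\end{array}
\]
By~\eqref{e:unfold}, $\ls$ and $\gc$ steps therefore preserve the unfolding,
and a $\db$ step in a context $H$ contracts the $\beta$-redex at the hole of
$H^\circ$.

\item Every term $t$ is uniquely of the form $H\plug y$. Call $t$
\emph{exposed} if this $y$ is not bound by an ES, that is, if $t$ has no $\ls$
step. In that case $t^\circ=H^\circ\plug y$. So, for exposed $t$:
\begin{enumerate}
\item $t^\circ$ is an abstraction if and only if $t$ has the form
  $S\plug{\la xw}$;
\item $t^\circ$ is a head normal form if and only if $t$ has no $\db$ step;
\item if $t^\circ\toh N$, then the outermost $\db$ step $t\tohl u$ satisfies
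  $u^\circ=N$.
\end{enumerate}
Normal terms are exposed, so (b) gives the claim.

\item Every term reaches an exposed term by $\ls$ steps. This is proved by
structural induction, and only the case $w\esub xu$ is not immediate. By \ih,
$w$ and $u$ reach exposed terms $H\plug y$ and $u'$. If $y\neq x$, then
$H\plug y\esub xu$ is exposed. Otherwise this term reduces to
$H\plug u\esub xu$ and then to $H\plug{u'}\esub xu$, which is exposed because no
free variable of $u'$ is captured.

Alternating this fact with (c), we obtain $t\tohl^*v$ with $v$ exposed and
$v^\circ=M$. If $M$ is an abstraction, we conclude by (a). If $M$ is a head
normal form, then by (b) the only steps from $v$ are $\gc$ steps. Each of them
yields a smaller exposed term with the same unfolding, so a normal form is
reached.\qedhere
\end{enumerate}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
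\section{Realizability}\label{s:real}

In this section and the next one the code $t$ is fixed. All sites are sites of
$t$, while $M,N,P,Q$ are arbitrary $\lambda$-terms.

\paragraph{Wires.}
We write $a\wire b$ if $a\dn\epsilon\to^*b\dn\epsilon$. This relation is
reflexive and transitive. By lifting and reversibility, a wire carries any tape
in both directions:
\begin{equation}\label{e:wire}
a\wire b\quad\text{implies}\quad a\dn T\to^*b\dn T
\quad\text{and}\quad b\upp T\to^*a\upp T.
\end{equation}
For a set $X$ of sites, let $\sat X:=\{a\mid a\wire b\text{ for some }b\in X\}$,
and call $X$ \emph{saturated} if $\sat X=X$. Every set $\sat X$ is saturated. So
is the set
\[
V(a):=\{b\mid b\dn\epsilon\to^*a\upp l\text{ for some logged position }l\}
\]
of the sites that behave like a variable bound at $a$. A \emph{valuation} $\rho$
maps variables to saturated sets, and $\rho[x\mapsto X]$ is $\rho$ updated at
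$x$.

\begin{definition}[Realizability]\label{d:real}
The set of sites $\real M\rho$ is defined by induction on $M$:
\[
\begin{array}{rcl}
\real x\rho &:=& \rho(x),\\[2pt]
\real{\la xM}\rho &:=& \sat\{a\text{ abstraction}\mid
   \body a\in\real M{\rho[x\mapsto V(a)]}\},\\[2pt]
\real{MN}\rho &:=& \sat\{a\text{ application}\mid \fun a\in\real M\rho
   \text{ and }\argu la\in\real N\rho\text{ for all }l\}.
\end{array}
\]
Let $\rho_t(x):=\sat\{a\mid a\text{ is an $x$-site}\}$ if $x\in\fv t$, and
$\rho_t(x):=\emptyset$ otherwise. The code $t$ \emph{realizes} $M$ if
$r\in\real M{\rho_t}$.
\end{definition}

The set $\real M\rho$ is saturated. It does not depend on the names of the bound
variables of $M$, nor on the values of $\rho$ outside $\fv M$.

\begin{lemma}[Substitution]\label{l:subst}
If $X\subseteq\real N\rho$ is saturated, then
$\real M{\rho[x\mapsto X]}\subseteq\real{M\isub xN}\rho$.
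\end{lemma}
\begin{proof}
By induction on $M$, for all $\rho$. For $M=x$ this is the hypothesis, and for
any other variable the two sides are equal. For an application, use the \ih{} on
both sub-terms. For $M=\la yP$, with $y\neq x$ and $y\notin\fv N$, use the \ih{}
on $P$ with each valuation $\rho[y\mapsto V(a)]$, which gives $N$ the same set as
$\rho$ does.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Reduction]\label{l:beta}\hfill
\begin{enumerate}
\item \emph{Progress}: if $a\in\real{(\la xM)N}\rho$, then
  $a\dn\epsilon\to^+e\dn\epsilon$ for some $e\in\real{M\isub xN}\rho$.
\item \emph{Preservation}: if $P\tob Q$, then
  $\real P\rho\subseteq\real Q\rho$ for all $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first point, the definition provides an application $b$ and an
abstraction $c$ such that
\[
a\wire b,\qquad \fun b\wire c,\qquad
\body c\in\real M{\rho[x\mapsto V(c)]},\qquad
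\argu lb\in\real N\rho\ \text{ for all }l.
\]
Let $e:=\body c$. Following the two wires forwards, by~\eqref{e:wire},
\[
a\dn\epsilon\;\to^*\;b\dn\epsilon\;\to_{\bul1}\;\fun b\dn\bul
\;\to^*\;c\dn\bul\;\to_{\bul2}\;e\dn\epsilon.
\]
Now let $d\in V(c)$. Following the second wire backwards we get, for some $l$,
\[
d\dn\epsilon\;\to^*\;c\upp l\;\to^*\;\fun b\upp l
\;\to_{\mathsf{arg}}\;\argu lb\dn\epsilon.
\]
Since $\real N\rho$ is saturated, it contains $d$. Thus
$V(c)\subseteq\real N\rho$, and $e\in\real{M\isub xN}\rho$ by
Lemma~\ref{l:subst}.

For a redex at top level, the second point follows from the first by
saturation. It extends to every context by induction, because the clauses of
Definition~\ref{d:real} are monotone in the sets given to the sub-terms.
\end{proof}

\begin{lemma}[Initialization]\label{l:init}
The code $t$ realizes $t^\circ$.
\end{lemma}
\begin{proof}
Say that $\rho$ \emph{covers} a site $a=(u,C,L)$ if, for every $x\in\fv u$, all
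the $x$-sites below $a$ belong to $\rho(x)$. Since $\rho_t$ covers $r$, it is
enough to show that $a\in\real{u^\circ}\rho$ whenever $\rho$ covers $a$. We use
induction on $u$.
\begin{itemize}
\item \emph{Variable}, $u=x$. The site $a$ is below itself, so $a\in\rho(x)$.
\item \emph{Application}. The valuation $\rho$ covers $\fun a$ and every
  $\argu la$. Apply the \ih{} to them.
\item \emph{Abstraction}, $u=\la xv$. By transition $\mathsf{var}$, the
  $x$-sites below $\body a$ belong to $V(a)$. So $\rho[x\mapsto V(a)]$ covers
  $\body a$. Apply the \ih{} to it.
\item \emph{ES}, $u=v\esub xw$. The valuation $\rho$ covers every $\argu la$, so
  by \ih{} these sites belong to $X:=\real{w^\circ}\rho$. By transition
  $\mathsf{var2}$ and saturation, the $x$-sites below $\body a$ belong to $X$
  too. So $\rho[x\mapsto X]$ covers $\body a$. The \ih{} and
  Lemma~\ref{l:subst} give
  $\body a\in\real{v^\circ}{\rho[x\mapsto X]}\subseteq\real{u^\circ}\rho$.
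  Finally, $a\wire\body a$ by transition $\mathsf{es}$.\qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reading Back}\label{s:read}

We now show that any one term realized by the code determines all its outcomes.

\paragraph{Observations.}
A $\lambda$-term is \emph{$k$-normal} if it is a head normal form or starts with
more than $k$ abstractions. If the head evaluation of $M$ reaches no $k$-normal
term, we set $\obs kM:=\bot$. Otherwise, let $\la{x_0}\ldots\la{x_{i-1}}P$ be
the first one that it reaches, where the $x_m$ are distinct and $P$ is not an
abstraction, and set
\[
\obs kM:=
\begin{cases}
{\Downarrow} & \text{if } i>k,\\
\plug{m,\,j+k-i} & \text{if } i\leq k\text{ and }P=x_mN_1\ldots N_j,\\
\plug{y,\,j+k-i} & \text{if } i\leq k\text{ and }P=yN_1\ldots N_j
   \text{ with }y\notin\{x_0,\ldots,x_{i-1}\}.
\end{cases}
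\]

\begin{lemma}[Reading Normal Terms]\label{l:read}
If $t$ realizes a $k$-normal term $M$, then $\sem tk=\obs kM$.
\end{lemma}
\begin{proof}
Write $M=\la{x_0}\ldots\la{x_{i-1}}P$ as above. The clause for abstractions,
used $i$ times, provides abstractions $a_0,\ldots,a_{i-1}$ such that, with
$b_0:=r$ and $b_{m+1}:=\body{a_m}$,
\[
b_m\wire a_m\ \ (m<i)\qquad\text{and}\qquad b_i\in\real P\rho,
\quad\text{where }
\rho:=\rho_t[x_0\mapsto V(a_0)]\ldots[x_{i-1}\mapsto V(a_{i-1})].
\]
Wires preserve the tape, and each transition $\bul2$ consumes one $\bul$. Hence
\begin{equation}\label{e:spine}
r\dn\bul^m\to^*a_m\dn\epsilon\qquad(m<i).
\end{equation}
If $i>k$, then taking $m=k$ gives $\sem tk={\Downarrow}$.

Otherwise $P=yN_1\ldots N_j$ for some variable $y$. Let $n:=j+k-i$. The clause
for applications, used $j$ times, provides $j$ wires, each followed by a
transition $\bul1$, that lead from $b_i$ to a site $c\in\rho(y)$. Hence
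\[
r\dn\bul^k\;\to^*\;b_i\dn\bul^{k-i}\;\to^*\;c\dn\bul^n.
\]
\begin{itemize}
\item \emph{Free head variable}. Then $c\in\rho_t(y)$, so $y\in\fv t$ and $c$
  is wired to a $y$-site. Thus $\sem tk=\plug{y,n}$.
\item \emph{Bound head variable}, $y=x_m$. Then $c\in V(a_m)$, so
  $c\dn\epsilon\to^*a_m\upp l$ for some $l$. Reversing~\eqref{e:spine} gives
  $a_m\upp\epsilon\to^*r\upp\bul^m$. Lifting both runs,
  \[
  c\dn\bul^n\;\to^*\;a_m\upp l\cons\bul^n\;\to^*\;
  r\upp\bul^m\cons l\cons\bul^n.
  \]
  Thus $\sem tk=\plug{m,n}$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Termination]\label{l:term}
If $a\in\real M\rho$ and the run from $a\dn\bul^k$ is finite, then the head
evaluation of $M$ reaches a $k$-normal term.
\end{lemma}
\begin{proof}
By induction on the length $n$ of the run, for all $a$, $M$, $\rho$, and $k$. By
determinism, if $a\dn\bul^k\to^+s$, then the run from $s$ has length less than
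$n$. Cases of $M$:
\begin{itemize}
\item \emph{Variable}. Then $M$ is $k$-normal.

\item \emph{Abstraction}, $M=\la xP$. If $k=0$, then $M$ is $k$-normal.
Otherwise, a wire and a transition $\bul2$ give
$a\dn\bul^k\to^+b\dn\bul^{k-1}$, with $b\in\real P{\rho'}$ for some $\rho'$. By
\ih, $P\toh^*P'$ for some $(k-1)$-normal $P'$. Then $M\toh^*\la xP'$, which is
$k$-normal.

\item \emph{Application}, $M=PQ$. A wire and a transition $\bul1$ give
$a\dn\bul^k\to^+b\dn\bul^{k+1}$, with $b\in\real P\rho$. By lifting, the run
from $b\dn\epsilon$ is no longer than the run from $b\dn\bul^{k+1}$, so its
length is less than $n$. By \ih, the head evaluation of $P$ reaches a $0$-normal
term. Let $P'$ be the first one. The terms before $P'$ are not abstractions, so
$PQ\toh^*P'Q$.

If $P'$ is not an abstraction, then it has the form $y\vec N$, and $P'Q$ is a
head normal form. If $P'=\la xN$, then $P'Q\toh N\isub xQ$. In this case
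$a\in\real{P'Q}\rho$ by Lemma~\ref{l:beta}.2, so Lemma~\ref{l:beta}.1 and
lifting give $a\dn\bul^k\to^+e\dn\bul^k$ with $e\in\real{N\isub xQ}\rho$. By
\ih, the head evaluation of $N\isub xQ$ reaches a $k$-normal term.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[Read-Back]\label{p:readback}
If $t$ realizes $M$, then $\sem tk=\obs kM$ for all $k\geq0$.
\end{proposition}
\begin{proof}
Suppose that the head evaluation of $M$ reaches a $k$-normal term, and let $M'$
be the first one. Then $t$ realizes $M'$ by Lemma~\ref{l:beta}.2, and
$\sem tk=\obs k{M'}=\obs kM$ by Lemma~\ref{l:read}. Otherwise, the run from
$r\dn\bul^k$ is infinite by Lemma~\ref{l:term}, and both sides are $\bot$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Implementation Theorem, Proved}\label{s:main}

By Lemmas~\ref{l:init} and~\ref{l:beta}.2, an LSC term $t$ realizes every
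$\beta$-reduct of $t^\circ$. Proposition~\ref{p:readback} then gives
\begin{equation}\label{e:key}
t^\circ\tob^*M\quad\text{implies}\quad\sem tk=\obs kM\ \text{ for all }k\geq0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]\hfill
\begin{enumerate}
\item \emph{Soundness}. If $t\tohl u$, then $t^\circ\tob^*u^\circ$ by
Lemma~\ref{l:unfold}.1. Applying~\eqref{e:key} to $t$ and to $u$, we get
$\sem tk=\obs k{u^\circ}=\sem uk$.

\item \emph{Adequacy}. Let $t\tohl^*u$ with $u$ normal. By
Lemma~\ref{l:unfold}.1--2, $u^\circ$ is a reduct of $t^\circ$ and a head normal
form. So $\sem tk=\obs k{u^\circ}$ is successful for all large enough $k$.
Conversely, if $\sem tk=\obs k{t^\circ}$ is successful, then the head evaluation
of $t^\circ$ reaches a head normal form, and $t$ has a $\tohl$-normal form by
Lemma~\ref{l:unfold}.3.

\item \emph{Weak adequacy}. We prove a cycle of three implications. If
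$t\tohl^*S\plug{\la xw}$, then $t^\circ$ $\beta$-reduces to an abstraction by
Lemma~\ref{l:unfold}.1, so $\sem t0={\Downarrow}$ by~\eqref{e:key}. If
$\sem t0={\Downarrow}$, then $\obs0{t^\circ}={\Downarrow}$, so $t^\circ$
head-evaluates to an abstraction. And if it does, then
$t\tohl^*S\plug{\la xw}$ for some $S$ and $w$, by
Lemma~\ref{l:unfold}.3.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Two By-Products.}
The proof of soundness uses only that $t^\circ\tob^*u^\circ$. It therefore
applies unchanged to $\beta$-steps in arbitrary contexts. Moreover, the proof of
Proposition~\ref{p:readback} shows that the outcome $\bot$ always comes from an
infinite run. Hence a finite run from $r\dn\bul^k$ ends in one of the three
expected shapes, and never on a mismatched logged position. This is the fact
for which~\cite{ADV20} introduces exhaustible states.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
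\section{Comparison with the Earlier Proofs}\label{s:comparison}

\paragraph{The Proof by Improvements.}
The argument of~\cite{ADV20} has three main components, none of which is needed
here.
\begin{itemize}
\item \emph{Exhaustible states.} Transitions $\mathsf{bt2}$ and $\mathsf{var3}$
apply only if a stored position matches the current one. To show that it always
does, that paper attaches a test to each logged position in the tape and in the
log, and proves, transition by transition, that the tests succeed hereditarily.
In our proof these transitions occur only in the reversal of a run that is
already known to exist, so there is nothing to check.

\item \emph{Bisimulations.} Soundness is obtained there from three relations
between states of different codes. Defining them requires extending the
rewriting rules to contexts and relating logs of different lengths. Each must
then be checked against the twelve transitions, to show that it is an
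improvement in the style of Sands~\cite{San96}. Here this work is done by the
two displayed runs of Lemma~\ref{l:beta} and by the structural inductions of
Lemmas~\ref{l:subst} and~\ref{l:init}. The reason is the pair of quantifiers in
the definition: a variable calls its binder with \emph{some} index $l$, and an
argument answers for \emph{every} index $l$. One never needs to know which
index is used.

\item \emph{Decreasing lengths.} Adequacy is obtained there by showing that, at
large enough depths, terminating runs become strictly shorter along $\tohl$.
Here it comes from one induction on the length of a run over a fixed code,
Lemma~\ref{l:term}.
\end{itemize}

\paragraph{The Proofs via Other Machines and Types.}
In~\cite{ADV21a}, the bisimulation with the jumping machine, the bisimulation of
that machine with Krivine's, and the correspondence with type derivations each
rely on their own version of the exhaustible invariant. The proof
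of~\cite{DV23} concerns the machine given by the call-by-value translation into
linear logic. It establishes an improvement bisimulation with Krivine's machine,
using a relational property of the configurations of the two machines. These
routes introduce a second operational or logical system, whose own correctness
is needed in order to conclude. The results of~\cite{ADV21a,ADV21b,CDV26} are
moreover about weak evaluation of closed terms, which corresponds to the third
point of Theorem~\ref{t:main}. Our proof uses only the \IAM{} and the rewriting
rules, and it covers all three points.

\paragraph{What Is Not Recovered.}
The earlier methods also yield quantitative information, such as the decrease of
run lengths along evaluation, or exact time and space measures. This is not part
of the implementation theorem, and our argument does not provide it, since wires
forget their length.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
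\section{Conclusions}

The \IAM{} is correct because its code, read up to wires, contains all of its own
reducts. Contracting a redex amounts to using one wire twice: forwards, to reach
the body of the abstraction, and backwards, to connect the variables to the
argument. Soundness and adequacy follow from this observation by short
inductions. Since the proof uses little more than determinism, lifting, and
reversibility, it would be natural to try it on other reversible token machines.

\end{document}
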